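\documentclass[10pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ex}{Example}[section]
\newenvironment{example}{\begin{ex}\rm}{\hfill $\Diamond$ \end{ex}\vskip4pt}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dl}{\mathcal{D}}
\newcommand{\pr}{\mbox{\bf pr}\,}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\bf \Large Delay ordinary differential systems of arbitrary order:\\[3pt]
the sharp bound for their symmetry algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract}
\end{center}
\begin{quotation}
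A delay ordinary differential system (DODS) consists of a differential equation of order $N$ with one delay point and a relation that locates this point. For every $N\geq 2$ we determine how large its Lie algebra of analytic point symmetries can be. Either the dimension is at most $2N+3$, or the system is locally a {\it cascade}, that is, an ordinary differential equation for a linear delay expression in the unknown function. Every dimension from $0$ to $2N+3$ is realized by systems that are not cascades, and those of dimension $2N+3$ are found explicitly. Nonlinear cascades are never linearizable, although their symmetry algebras can be infinite-dimensional. These results correct the published bounds $6$ (for $N=2$) and $2N+2$, and disprove the conjecture that $2N$ commuting symmetries force linearizability.
\end{quotation}

\section{Introduction and formulation of the problem}

In a series of articles~\cite{DKMWa,DKMWb,DKMW}, Dorodnitsyn, Kozlov, Meleshko and Winternitz developed the group analysis of delay ordinary differential systems (DODSs)
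\begin{subequations}\label{DODS}
\begin{gather}
y^{(N)}=f\big(x,y,\dots,y^{(N-1)},y_-,\dots,y_-^{(N-1)}\big),\label{DODE}\\
x_-=g\big(x,y,\dots,y^{(N-1)},y_-,\dots,y_-^{(N-1)}\big),\qquad x_-<x .\label{delay}
\end{gather}
\end{subequations}
Here $y_-^{(j)}=y^{(j)}(x_-)$. A DODS is called {\it linear} if $g=g(x)$ and $f$ is affine in $y$, $y_-$ and their derivatives. The case $N=2$ is the subject of~\cite{DKMW}, and an extension to all orders is reported in the review~\cite[Section~2.3]{DKM}. The principal assertions are the following.

\begin{enumerate}
\item The symmetry algebra of a DODS that is not linearizable has dimension at most $6$ for $N=2$, and at most $2N+2$ in general.
\item A DODS with an infinite-dimensional symmetry algebra is linearizable.
\item A DODS with $2N$ linearly connected (pointwise proportional) symmetries is linearizable. For $N=2$ this is Theorem~4.1 of~\cite{DKMW}. For general $N$ and Abelian algebras it is conjectured at the end of that article.
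\end{enumerate}

All three assertions need correction. The system
\begin{equation}\label{counter}
y^{(N)}=y_-^{(N-1)}+(\dot y-y_-)^2,\qquad x_-=x-1,
\end{equation}
has infinitely many commuting, linearly connected symmetries and is not linearizable. The system
\begin{equation}\label{Pi2}
\ddot y=\frac{\dot y^2-\dot y_-^2}{2(y-y_-)},\qquad x_-=x-\frac{2(y-y_-)}{\dot y+\dot y_-}
\end{equation}
has exactly seven independent symmetries. It is the case $\mbox{\bf A}_{6,2}$, $C=0$, of~\cite[Table~4]{DKMW}, where the symmetry $y\partial_y$ was overlooked. The purpose of this article is to prove the correct statement for all $N\geq2$.

We assume that $f$ and $g$ are smooth on an open set $\Omega\subset\R^{2N+1}$, and that the points $p=(x,y)$ and $p_-=(x_-,y_-)$ lie in a connected open set $U\subset\R^2$. We also require the following on a dense subset of $\Omega$:
\begin{itemize}
\item[(C1)] some derivative $\partial f/\partial y_-^{(j)}$ is nonzero;
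\item[(C2)] the derivative of $g$ with respect to some argument other than $y_-$ is nonzero.
\end{itemize}
Condition (C2) is the coordinate-free form of the condition $g\not\equiv\mbox{const}$ of~\cite{DKMW}, since a point transformation takes $x_-=g(y_-)$ into $x_-=\mbox{const}$.

The {\it symmetry algebra} $L$ consists of the real analytic vector fields on $U$ that leave~(\ref{DODS}) invariant. Analytic fields are the setting of the classification~\cite{GKO} on which~\cite{DKMW} rests. We do not assume that $L$ is finite-dimensional. A change of variables is a smooth diffeomorphism defined on disjoint neighbourhoods of $p$ and $p_-$. The word {\it locally} means near every point of an open dense subset of $\Omega$.

We call a DODS a {\it cascade} if, for some $1\leq k\leq N$, it has the form
\begin{equation}\label{cascade}
\begin{gathered}
D^{N-k}w=F\big(x,w,Dw,\dots,D^{N-k-1}w\big),\qquad x_-=x-1,\\
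w=y^{(k)}-\sum_{j=0}^{k-1}\Big(a_j(x)\,y^{(j)}+b_j(x)\,y_-^{(j)}\Big).
\end{gathered}
\end{equation}
Here $D$ is the total derivative and not all $b_j$ vanish. Such a system is solved by first integrating an ODE for $w$ and then a linear delay equation for $y$. For $k=N$ it reads $w=F(x)$ and is linear. The value of the delay is only a normalization, because any relation $x_-=g(x)$ with $\dot g\neq0$ can be brought to this form near $p$ and $p_-$.

Two exceptional systems also appear. The system $\Pi_N$ states that $(y,\dots,y^{(N)})$ and $(y_-,\dots,y_-^{(N-1)})$ are the jets at $x$ and $x_-$ of a single polynomial of degree at most $2N-2$. For $N=2$ this is~(\ref{Pi2}). The second-order system $\Pi'$ is
\begin{equation}\label{Piprime}
\frac{d^2u}{dt^2}=\frac{2}{t-t_-}\left(\frac{du}{dt}-\frac{u-u_-}{t-t_-}\right),\qquad
\left(\frac{dt}{du}\right)_{\!-}=0 .
\end{equation}
It takes the form~(\ref{DODS}), with $x_-=\dot y_-$, in the variables $x=u$, $y=t+u^2/2$.

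\begin{theorem}\label{main}
Let $N\geq2$ and let $L$ be the symmetry algebra of the DODS~(\ref{DODS}).
\begin{enumerate}
\item If $\dim L>2N+3$, the DODS is locally equivalent to a cascade. If $\dim L=\infty$, then $L$ has an Abelian ideal of codimension at most $2$ that contains $[L,L]$.
\item If $\dim L=2N+3$, the DODS is locally equivalent to a cascade, to $\Pi_N$, or (for $N=2$ only) to $\Pi'$. The symmetry algebras of $\Pi_N$ and $\Pi'$ do have this dimension.
\item Every integer $n$ with $0\leq n\leq 2N+3$ equals $\dim L$ for some DODS of order $N$ that is nowhere equivalent to a cascade, and in particular is not linearizable.
\item A cascade is linearizable only if it is already linear. The nonlinear cascade~(\ref{counter}) has $\dim L=\infty$.
\end{enumerate}
\end{theorem}

From~\cite{DKMWa,DKMW} we take the formulation of the problem, the idea of exploiting linearly connected fields, and the use of the list~\cite{GKO}. That list covers finite-dimensional algebras only, so the case $\dim L=\infty$ needs a separate argument. It uses Lie determinants (see~\cite{Olver}) and formal completions in the manner of~\cite{GS}.

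Section~\ref{general} fixes the notation and proves a lemma on orders of vanishing. Abelian algebras and cascades are treated in Section~\ref{abelian}, infinite-dimensional algebras in Section~\ref{infinite}, and finite-dimensional ones in Section~\ref{finite}. In Section~\ref{realization} we realize all dimensions. Section~\ref{limits} shows that neither analyticity nor the restriction to one delay point can be dropped, and Section~\ref{conclusion} contains concluding remarks.

\section{Lie point symmetries of DODSs of order $N$}\label{general}

Let $J^m$ be the manifold of $m$-jets of curves in $U$. We write $y_j=y^{(j)}$, $v_j=y_-^{(j)}$ and $v=v_0$. The DODS is a submanifold $\E\subset J^N\times J^{N-1}$ of dimension $2N+1$. Its points are pairs formed by a {\it current jet}, based at $p$, and a {\it delayed jet}, based at $p_-$. Forgetting $y_N$ maps $\E$ diffeomorphically onto the hypersurface $\Dl\subset J^{N-1}\times J^{N-1}$ given by~(\ref{delay}).

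We discard the nowhere dense set where (C1) or (C2) fails. These conditions then say that the maps from $\E$ to the current jet in $J^N$ and to $p_-\in U$ are submersions.

The field $X=\xi\partial_x+\eta\partial_y$ is prolonged at both points by the usual formulas $\zeta^0=\eta$, $\zeta^{j+1}=D\zeta^j-y_{j+1}D\xi$. It is a symmetry if $\pr X$ is tangent to $\E$. Three observations will be used throughout.

\begin{enumerate}
\item A nonzero analytic field has a finite order of vanishing $\ord_zX$ at every $z\in U$. An identity between analytic functions on $U$ that holds near $p$ also holds near $p_-$.

\item We may {\it shrink} $\E$, that is, replace it by a nonempty open subset, and $L$ still consists of symmetries. A normal form obtained after shrinking therefore holds locally, since the argument applies to every open subset of $\E$. By shrinking we can make the current jet, and the point $p_-$, avoid any closed nowhere dense set.

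\item Say that $X$ {\it fixes} a jet if its prolongation vanishes there. The fields in $L$ that fix finitely many given jets form a subspace of finite codimension. A symmetry that fixes a point of $\Dl$ also fixes the corresponding point of $\E$.
\end{enumerate}

Parts (a) and (b) of the next lemma are classical. Part (c) is where the absence of $y_-^{(N)}$ from~(\ref{DODE}) enters.

\begin{lemma}\label{symbol}
Let $X\neq0$ be analytic and let $i=\ord_pX$.
\begin{itemize}
\item[(a)] If $X$ preserves a smooth ODE $y_m=\phi(x,y,\dots,y_{m-1})$ with $m\geq2$, defined at some jet based at $p$, then $i\leq m$.
\item[(b)] If $X$ preserves three smooth slope fields with distinct values at $p$, then $i\leq1$.
\item[(c)] Let $X$ be a symmetry of a DODS whose delay relation is $x_-=x-1$ in some smooth coordinates, and let $p,p_-$ be the base points of a point of $\E$. If $i>N$, then $\ord_{p_-}X<i$.
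\end{itemize}
In particular, a space of analytic fields preserving an ODE as in (a), or three slope fields as in (b), is finite-dimensional.
\end{lemma}

\begin{proof}
Put $m=1$ in (b) and $m=N$ in (c), and suppose that the assertion fails. Then $i>m$, and in (c) also $\ord_{p_-}X\geq i$. We have
$$
\zeta^m=(\partial_x+s\partial_y)^m(\eta-s\xi)\big|_{s=y_1}+\cdots ,
$$
where the omitted terms are linear in the derivatives of $\xi,\eta$ of order less than $m$. In the determining equation, fix the derivative coordinates that remain independent and expand at $p$, and in (c) also at $p_-$. Every term other than the displayed one vanishes to order greater than $i-m$. Hence the homogeneous parts $\xi_*,\eta_*$ of degree $i$ at $p$ satisfy
$$
(\partial_x+s\partial_y)^m(\eta_*-s\xi_*)=0 .
$$
This holds for an interval of values of $s$ in (a) and (c), and for three values in (b). The left side has degree at most $m+1$ in $s$, so it vanishes for all $s$.

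Applying $(\partial_x+s\partial_y)^{i-m}$ and $(\partial_x+s\partial_y)^{i-m-1}\partial_y$, we get
$$
\eta_*(1,s)=s\,\xi_*(1,s),\qquad (\partial_y\eta_*)(1,s)=s\,(\partial_y\xi_*)(1,s).
$$
Subtracting the second identity from the $s$-derivative of the first gives $\xi_*=0$, and then $\eta_*=0$. This contradicts the definition of $i$.
\end{proof}

\section{Abelian symmetry algebras and cascades}\label{abelian}

Let $V\subset L$ be Abelian with $\dim V\geq3$. Two commuting fields that are independent at a point have a two-dimensional centralizer, so all fields in $V$ are linearly connected. Choose $X_0\in V\setminus\{0\}$. After shrinking, we can introduce analytic coordinates $(t,u)$ near $p$ and near $p_-$ in which $X_0=\partial_u$. An element of $V$ is then
$$
\rho(t)\partial_u\ \mbox{ near } p,\qquad \sigma(t)\partial_u\ \mbox{ near } p_- .
$$
It is determined by the restriction of either $\rho$ or $\sigma$ to any interval.

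Shrinking again, we make the current jets transversal to the lines $t=\mbox{const}$, and the delayed jets either all tangent or all transversal to these lines. In these coordinates we write $u_j$ and $v_j$ for the current and delayed derivatives.

\begin{lemma}\label{tangent}
If the delayed jets are tangent to the lines $t=\mbox{\rm const}$, then $\dim V\leq N+\lfloor N/2\rfloor$.
\end{lemma}

\begin{proof}
The tangency condition defines a hypersurface in $J^{N-1}\times J^{N-1}$, and $\Dl$ is open in it. So once a delayed jet is chosen, $\E$ becomes an ODE $u_N=\phi(t,u,\dots,u_{N-1})$.

The chosen jet belongs to a curve $t-t_-=O((u-u_-)^2)$. Suppose that $\sigma$ vanishes to order at least $m=\lfloor N/2\rfloor$ at $t_-$. The flow $u\mapsto u+\varepsilon\sigma(t)$ then changes the function $t(u)$ by $O((u-u_-)^{2m+1})$. Since $2m+1\geq N$, it fixes the jet.

Thus a subspace of $V$ of codimension at most $m$ preserves the ODE. Its elements satisfy $\rho^{(N)}=\sum\phi_{u_j}\rho^{(j)}$, with the $u_j$ held constant. This subspace therefore has dimension at most $N$.
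\end{proof}

\begin{theorem}\label{thm_abelian}
A DODS with an Abelian symmetry algebra $V$ of dimension at least $2N$ is locally equivalent to a cascade.
\end{theorem}

\begin{proof}
By Lemma~\ref{tangent} the delayed jets are transversal.

{\it The delay relation.} The Wronskian of linearly independent analytic functions has isolated zeros. Apply this first at $t$, and then at $t_-$ to the elements whose $(N-1)$-jet at $t$ is zero. We find that the map
$$
V\to\R^{2N},\qquad X\mapsto\big(\rho(t),\dots,\rho^{(N-1)}(t),\sigma(t_-),\dots,\sigma^{(N-1)}(t_-)\big)
$$
is onto for a dense set of pairs $(t,t_-)$. Over such a pair all the $2N$ vectors $\partial_{u_j},\partial_{v_j}$ are tangent to $\Dl$. Since $\dim\Dl=2N+1$, the form $dt\wedge dt_-$ vanishes on $\Dl$ there.

If this form were nonzero somewhere on $\Dl$, the map $(t,t_-)$ would be open near that point and would meet the dense set. Hence it vanishes identically. Both $dt$ and $dt_-$ are nonzero on $\Dl$, so the delay relation is $t_-=\gamma(t)$ with $\dot\gamma\neq0$. We reparametrize $t$ near $p_-$ to get $t_-=t-1$, and from now on regard $\sigma$ as a function of the current $t$.

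{\it The differential equation.} It now reads $u_N=f(t,u_0,\dots,u_{N-1},v_0,\dots,v_{N-1})$. The determining equation is
\begin{equation}\label{detV}
\rho^{(N)}=\sum_{j<N}\big(f_{u_j}\rho^{(j)}+f_{v_j}\sigma^{(j)}\big).
\end{equation}
For $j\leq N$, let $M_j(t)$ be the space of linear forms in $u_0,\dots,u_j,v_0,\dots,v_j$ that vanish on the jets at $t$ of all pairs $(\rho,\sigma)$ from $V$. After shrinking, the $M_j$ are smooth vector bundles, and $D$ maps sections of $M_j$ to sections of $M_{j+1}$. Equation~(\ref{detV}) says that the differential of $u_N-f$ at fixed $t$ lies in $M_N(t)$.

For $j\leq N-1$, no form in $M_j$ contains $v_j$. Otherwise we could extend it to a section, differentiate, and express $\sigma^{(N-1)}$ linearly through
$$
\rho,\dots,\rho^{(N-1)},\sigma,\dots,\sigma^{(N-2)}.
$$
Together with~(\ref{detV}), taken at constant $u_j,v_j$, this would be a first-order linear system for these $2N-1$ functions. It would give $\dim V\leq2N-1$.

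Since $\rho=1$ for $X_0$, it follows that $M_0=0$. Let $k$ be the least index with $M_k\neq0$, so that $1\leq k\leq N$. Then $M_k$ has a section
$$
w=u_k-\sum_{j<k}\big(a_j(t)u_j+b_j(t)v_j\big).
$$
For $k<N$ this follows from the preceding paragraph, and for $k=N$ from~(\ref{detV}). By eliminating the highest derivatives one at a time, we see that $w,Dw,\dots,D^{N-k-1}w$ is a basis of $M_{N-1}$.

The function $H=D^{N-k}w-(u_N-f)$ contains neither $u_N$ nor $v_N$. So its differential at fixed $t$ lies in $M_{N-1}$, and after shrinking $H=F(t,w,\dots,D^{N-k-1}w)$. The equation $u_N=f$ is the same as $D^{N-k}w=H$. By (C1), not all $b_j$ vanish.
\end{proof}

\begin{remark}\rm
If the prolongations of $2N$ elements of $V$ are pointwise independent on $\Dl$, then $M_{N-1}=0$. So $k=N$ and the cascade is linear. With this extra hypothesis the conjecture of~\cite{DKMW} is true. For $N=2$ the hypothesis is the determinant condition in the Abelian case of the proof of~\cite[Theorem~4.1]{DKMW}. That determinant can vanish identically for a second-order DODS, as it does for~(\ref{counter}).
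\end{remark}

Conversely, a cascade admits $\rho(x)\partial_y$ for every solution $y=\rho(x)$ of the linear equation $w=0$. Near $p$ and $p_-$ there are infinitely many smooth fields of this kind, because $\rho$ can be prescribed freely near $x_-$.

We need one more property of~(\ref{cascade}). Work on an interval where the last $b_i$ that is not identically zero has no zeros, and put $b=b_i$ and $d=i+N-k$. Then $v_d$ is the highest delayed derivative in the equation, and
\begin{equation}\label{top}
y_N=b(x)\,v_d+(\mbox{terms without }v_d),\qquad b\neq0,\qquad d<N .
\end{equation}

\begin{theorem}\label{nonlin}
If a change of variables takes a cascade into a linear DODS, then $F$ is affine in $w,\dots,D^{N-k-1}w$ on the set where the change is made.
\end{theorem}

\begin{proof}
By continuity it suffices to work where~(\ref{top}) holds. The new delay relation is $\bar x(x-1,v)=\bar g(\bar x(x,y))$ with $\bar g'\neq0$. As $x,y,v$ are independent, $\bar x$ depends only on $x$ near both points.

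Write $\bar y=\phi(x,y)$ and $\bar v=\psi(x,v)$. By~(\ref{top}), the derivative of the new right-hand side with respect to $\bar v_d$ is $\phi_y/\psi_v$ times a nonzero function of $x$. In a linear DODS this derivative depends only on $x$. Hence $\phi_{yy}=\psi_{vv}=0$. The inverse transformation therefore preserves linearity, and the cascade itself is linear.
\end{proof}

\begin{example}\label{ex_counter}
The system~(\ref{counter}) is the cascade $D^{N-1}w=w^2$ with $w=\dot y-y_-$. By Theorem~\ref{nonlin} it is nowhere linearizable. It admits the real and imaginary parts of $e^{\lambda x}\partial_y$ for each of the infinitely many complex roots of $\lambda e^{\lambda}=1$.
\end{example}

\section{Infinite-dimensional symmetry algebras}\label{infinite}

Throughout this section $\dim L=\infty$.

\begin{lemma}\label{constant}
After shrinking and a change of variables, the delay relation is $x_-=x-1$.
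\end{lemma}

\begin{proof}
Shrink $\E$ so that each first derivative of $g$ vanishes either identically or nowhere.

Suppose that $g$ depends on a current derivative, and let $y_m$, $m\geq1$, be the highest one. For a chosen delayed jet,~(\ref{delay}) is an ODE of order $m$ near $p$, preserved by the symmetries that fix this jet. If $m=1$, three delayed jets differing only in $x_-$ give three distinct slope fields. For every $m$, Lemma~\ref{symbol} shows that a subspace of finite codimension in $L$ is finite-dimensional. This is impossible.

Next suppose that $g$ depends on a delayed derivative, and let $v_m$, $m\geq1$, be the highest one. For a chosen $p$ we get an ODE of order $m$ near $p_-$. The same argument applies if $m\geq2$, or if $m=1$ and $(g_x,g_y)\neq0$. In the remaining case $g$ does not involve the current jet at all. Choosing a delayed jet then turns~(\ref{DODE}) into an ODE of order $N\geq2$, and we reach the same contradiction.

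Thus $x_-=g(x,y,v)$, with $(g_x,g_y)\neq0$ by (C2). Each $p_-$ determines a curve $\{p:\ g(p,v)=x_-\}$, and the local flows of $L$ permute these curves. If the tangent direction at $p$ varied with $v$, the curves would be the solutions of an invariant second-order ODE. Lemma~\ref{symbol} excludes this.

So $g=\gamma(a(p),v)$ for a function $a$ with $da\neq0$, and $\gamma_a\neq0$. The delay relation becomes $a(p)=a_-(p_-)$ with $da_-\neq0$. We take $a$ and $a_--1$ as the new coordinate $x$ near $p$ and $p_-$, respectively, and shrink so that both jets are transversal to $x=\mbox{const}$.
\end{proof}

In these coordinates the invariance of the delay relation reads $\xi(x,y)=\xi(x-1,v)$. Hence every $X\in L$ has the form
\begin{equation}\label{fibred}
\xi(x)\partial_x+\eta(x,y)\partial_y\ \mbox{ near }p,\qquad
\xi(x)\partial_x+\theta(x,v)\partial_v\ \mbox{ near }p_- ,
\end{equation}
with the same function $\xi$ of the current $x$.

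\begin{theorem}\label{thm_infinite}
The algebra $L$ has an Abelian subalgebra of finite codimension.
\end{theorem}

\begin{proof}
{\it Step 1. After shrinking, there is an analytic $1$-form $\omega\not\equiv0$ on $U$ that is a multiple of $dx$ near $p$ and near $p_-$.}

If some $X\neq0$ has $\xi=0$ on an interval, we shrink to that interval and contract $X$ with the area form of $U$. So assume that there is no such $X$.

For $X_1,X_2,X_3\in L$, consider the Lie determinant $\delta_{123}=\det(\xi_i,\eta_i,\zeta^1_i)$. It is a polynomial of degree at most $2$ in $y_1$. The quadratic form $q=\delta_{123}\,dx^2$ is multiplied by the square of the Jacobian under a change of variables. In the original coordinates on $U$ it has analytic coefficients $(q_1,q_2,q_3)$. By~(\ref{fibred}), near $p$ and $p_-$ every such form vanishes on the tangent direction to the fibres $x=\mbox{const}$.

In two cases this determines the direction analytically. The formulas in the following list are in the original coordinates.
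\begin{itemize}
\item The coefficient vectors of two forms have cross product $(m_1,m_2,m_3)\not\equiv0$. Then $m_2dx-m_1dy$ and $m_3dx-m_2dy$ vanish on every common zero of the two forms.
\item A form $q\not\equiv0$ has identically zero discriminant. Then $2q_1dx+q_2dy$ and $q_2dx+2q_3dy$ vanish on its zero direction.
\end{itemize}
In either case one of the two $1$-forms is not identically zero, and we take it as $\omega$.

Suppose that neither case occurs. We claim that, after shrinking, $L$ preserves a foliation transversal to the fibres near $p$, and another one near $p_-$. There are two possibilities.

First, some form may have discriminant $\not\equiv0$, and all the forms are pointwise proportional. In the coordinates~(\ref{fibred}) this form has $\delta_{123}=\delta'+\delta''y_1$, with $\delta''\neq0$ after shrinking. The function $\pr X(\delta_{123})$ equals $\operatorname{div}(\pr X)\,\delta_{123}$ plus the three Lie determinants in which one $X_i$ is replaced by $[X,X_i]$. It therefore vanishes where $\delta_{123}=0$, and the slope field $y_1=-\delta'/\delta''$ is invariant.

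Second, all the forms may vanish. Then $L$ spans an involutive distribution of rank at most $2$ on $J^1$. Near a point of locally constant rank it has a first integral $I(x,y,y_1)$ with $dI\neq0$. If $I_{y_1}\not\equiv0$, a level surface of $I$ gives an invariant slope field. Otherwise $I=I(x,y)$. In that case $I_y\not\equiv0$, since $\xi$ does not vanish on an interval for $X\neq0$, and we use the level curves of $I$. This proves the claim.

Choose $y$ and $v$ constant along the new foliations, so that $\eta=\eta(y)$ and $\theta=\theta(v)$. Take a point of $\E$ with $y_1\neq0$, and let $X\in L$ vanish to order greater than $N$ at its two base points. Restrict the determining equation to the line through this point on which, among $x,y_j,v_j$ $(j<N)$, only $x$ varies. It becomes a linear homogeneous ODE $y_1\xi^{(N)}+\dots=0$ with zero initial data. Hence $\xi=0$ on an interval, and $X=0$. This makes $L$ finite-dimensional, a contradiction.

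\smallskip
{\it Step 2. Choice of the base points.}

For $z\in U$, let $h(i,l;z)$ be the codimension in $L$ of
$$
\{X:\ \ord_zX\geq i,\ \ \ord_z\omega(X)\geq l\}.
$$
It is the rank of a matrix of analytic functions of $z$ with finitely many rows. So it takes its maximal value on an open dense subset of $U$. By Baire's theorem we can fix a point of $\E$ such that $\omega\neq0$ at $p$ and $p_-$, and
\begin{equation}\label{generic}
h(i,l;p)=h(i,l;p_-)\qquad\mbox{for all } i,l .
\end{equation}
Put $L(i,j)=\{X\in L:\ \ord_pX\geq i,\ \ord_{p_-}X\geq j\}$. Let $\pi_l(X)$ be the list of the first $l$ Taylor coefficients of $\xi$ at the chosen value of $x$. By~(\ref{fibred}) and~(\ref{generic}),
\begin{equation}\label{equal}
\operatorname{codim}L(i,0)=\operatorname{codim}L(0,i),\qquad
\dim\pi_lL(i,0)=\dim\pi_lL(0,i).
\end{equation}
Indeed, both dimensions in the second equality are $h(i,l)-h(i,0)$. Lemma~\ref{symbol}(c) gives
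\begin{equation}\label{gain}
L(N+1,i)\subset L(i+1,0).
\end{equation}
The spaces of $N$-jets at $p$ of the elements of $L(0,i)$ are finite-dimensional and decrease with $i$. So they all equal one space $A$ for $i\geq i_0$.

\smallskip
{\it Step 3. The subalgebra $K=\{X\in L:\ \omega(X)=0\}$ has finite codimension.}

Let $i_0\leq i<l$ and $X\in L(0,i)$. Choose $X'\in L(0,l)$ with the same $N$-jet at $p$. Then $\pi_lX'=0$, and $X-X'\in L(i+1,0)$ by~(\ref{gain}). Hence $\pi_lL(0,i)\subset\pi_lL(i+1,0)$. By~(\ref{equal}),
$$
\dim\pi_lL(i_0,0)\leq\dim\pi_lL(i_0+1,0)\leq\dots\leq\dim\pi_lL(l,0)=0 .
$$
Since $l$ is arbitrary, $\omega(X)$ vanishes to infinite order at $p$ for every $X\in L(i_0,0)$. Thus $L(i_0,0)\subset K$.

\smallskip
{\it Step 4. The Abelian subalgebra.}

Suppose that $A=0$. Then~(\ref{gain}) gives $L(0,i)\subset L(i+1,0)\subset L(i,0)$ for $i\geq i_0$, and these inclusions are equalities by~(\ref{equal}). The elements of $L(i_0,0)$ then vanish to infinite order at $p$, so $L(i_0,0)=0$. This contradicts $\dim L=\infty$. Hence $A\neq0$.

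Let $\mathcal Z$ be the space of formal vector fields $Z$ at $p$ for which there are $X_i\in L$ with
$$
\ord_p(Z-X_i)\to\infty,\qquad \ord_{p_-}X_i\to\infty .
$$
Clearly $[L,\mathcal Z]\subset\mathcal Z$. By~(\ref{fibred}), every $Z\in\mathcal Z$ has the form $z(x,y)\partial_y$. By~(\ref{gain}), an element of $\mathcal Z$ with zero $N$-jet is zero, so $\dim\mathcal Z<\infty$.

Moreover $\mathcal Z\neq0$. To see this, take $X_i\in L(0,i)$, $i\geq i_0$, all with the same nonzero $N$-jet in $A$. By~(\ref{gain}) their Taylor series at $p$ converge formally, and the limit has that $N$-jet.

Fix $Z=z\partial_y\neq0$ in $\mathcal Z$. The kernel of the map $K\to\mathcal Z$, $X\mapsto[X,Z]$, has finite codimension in $L$. Two of its elements $\eta_1\partial_y$ and $\eta_2\partial_y$ satisfy $z\,\partial_y\eta_i=\eta_i\,\partial_yz$ as formal series. Hence $z(\eta_1\partial_y\eta_2-\eta_2\partial_y\eta_1)=0$. Their commutator has zero Taylor series at $p$ and so vanishes.
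\end{proof}

By Theorems~\ref{thm_abelian} and~\ref{thm_infinite}, the DODS is locally a cascade. We can now describe $L$ more precisely.

\begin{theorem}\label{structure}
The algebra $L$ has an Abelian ideal of codimension at most $2$ that contains $[L,L]$.
\end{theorem}

\begin{proof}
Apply the proof of Theorem~\ref{thm_abelian} to the subalgebra given by Theorem~\ref{thm_infinite}, and rename the coordinates $x,y$. Then~(\ref{top}) and~(\ref{fibred}) hold. The coordinates near $p$ are analytic, and $L$ contains a field $X_0$ equal to $\partial_y$ near $p$ and to $\partial_v$ near $p_-$.

Differentiating the determining equation with respect to $v_d$ gives $\eta_y-\theta_v=(N-d)\dot\xi+\xi\dot b/b$. Hence
\begin{equation}\label{affine}
\eta=\alpha(x)y+\rho(x),\qquad\theta=\beta(x)v+\sigma(x),\qquad
\alpha-\beta=(N-d)\dot\xi+\xi\dot b/b .
\end{equation}
The fields with $\xi=\alpha=0$ form an Abelian ideal $V$ of finite codimension. An element $X\in L$ acts on $V$ by $(\rho,\sigma)\mapsto(\xi\dot\rho-\alpha\rho,\ \xi\dot\sigma-\beta\sigma)$.

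Construct $k$ and $w$ for this $V$ as in Theorem~\ref{thm_abelian}. Write $w=\Lambda y-\Lambda_-v$, where $\Lambda=D^k+a(x)D^{k-1}+\cdots$ and $\Lambda_-$ has order less than $k$. The expression
$$
\Lambda(\xi y_1-\alpha y)-\Lambda_-(\xi v_1-\beta v)-\xi Dw-(k\dot\xi-\alpha)w
$$
vanishes on $V$ and has order less than $k$. So it is identically zero. Its coefficient of $y_{k-1}$ gives $k\dot\alpha=\binom k2\ddot\xi-D(a\xi)$, that is,
\begin{equation}\label{alpha}
\alpha=\frac{k-1}{2}\,\dot\xi-\frac{a}{k}\,\xi+c(X),\qquad c(X)=\mbox{const}.
\end{equation}
The commutator $[X_1,X_2]$ has $\xi=\xi_1\dot\xi_2-\xi_2\dot\xi_1$ and $\alpha=\xi_1\dot\alpha_2-\xi_2\dot\alpha_1$. Substituting~(\ref{alpha}) shows that $c$ vanishes on $[L,L]$. Since $V=\{\xi=0,\ c=0\}$, it remains to prove that the functions $\xi$ span a space of dimension at most one.

Suppose not. A finite-dimensional Lie algebra of analytic fields on a line, of dimension at least two, is the affine algebra or $\mathfrak{sl}(2,\R)$ (see~\cite{Olver}). So there are $X_1,X_2\in L$ with $\xi_1\dot\xi_2-\xi_2\dot\xi_1=\xi_1\not\equiv0$. Replacing $X_1$ by $[X_1,X_2]$, we may assume that $c(X_1)=0$. By~(\ref{alpha}), the function
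$$
\kappa=\alpha_2-\alpha_1\,\frac{\xi_2}{\xi_1}=\frac{k-1}{2}+c(X_2)
$$
is constant near $p$.

Now $[X_0,X_i]=\alpha_iX_0$ and $\xi_2/\xi_1=\det(X_0,X_2)/\det(X_0,X_1)$. These formulas extend $\kappa$ to a quotient of analytic functions on $U$, which must be constant. Near $p_-$ this quotient equals $\beta_2-\beta_1\xi_2/\xi_1$. By~(\ref{affine}) that is $\kappa-(N-d)$, which contradicts $d<N$.
\end{proof}

\section{Finite-dimensional symmetry algebras}\label{finite}

We use the following consequence of Lie's classification, in the real form given in~\cite[Table~1]{GKO}. A Lie algebra of analytic vector fields in the plane, of finite dimension at least $7$, satisfies one of three conditions in suitable analytic coordinates $(t,u)$ on some open set.
\begin{itemize}
\item[(i)] It is the projective algebra $\mathfrak{sl}(3,\R)$ (No.~8).
\item[(ii)] It has an Abelian subalgebra of codimension at most $3$ (Nos.~20--27).
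\item[(iii)] It is the following algebra of dimension $r+5$ (No.~28):
\begin{equation}\label{gr}
\mathfrak g_r=\{\partial_t,\ t\partial_t,\ t^2\partial_t+rtu\partial_u,\ u\partial_u,\ \partial_u,\ t\partial_u,\dots,t^r\partial_u\}.
\end{equation}
\end{itemize}

\begin{theorem}\label{thm_finite}
Suppose that $2N+3\leq\dim L<\infty$ and that $L$ has no Abelian subalgebra of dimension $2N$. Then $L=\mathfrak g_{2N-2}$ and $\dim L=2N+3$. The DODS is locally equivalent to $\Pi_N$ or, if $N=2$, to $\Pi_2$ or $\Pi'$.
\end{theorem}

\begin{proof}
Case (ii) is excluded by the hypothesis. Case (i) requires $N=2$, and case (iii) requires $r=2N-2$.

In both remaining cases $t$ and $u$ are the ratios of $t\partial_u$ and $u\partial_u$ to $\partial_u$. They therefore extend to quotients of analytic functions on $U$, and the formulas for $X(t)$ and $X(u)$ remain valid. After shrinking, $(t,u)$ are coordinates near $p$ and near $p_-$, and $L$ is given by the same formulas at both points.

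{\it Case (i).} A point of $\Dl$ gives two flags in the projective plane, and some basis of $\R^3$ is adapted to both. Choose the corresponding affine chart $(t',u')$ in which the current $1$-jet is $t'=u'=u'_1=0$. The field $u'\partial_{u'}\in L$ fixes both flags. It therefore fixes the current $2$-jet, which forces $u'_2=0$. So every current $2$-jet is that of a straight line, contrary to (C1).

{\it Case (iii).} Let $V=\{P(t)\partial_u:\ \deg P\leq2N-2\}$, of dimension $2N-1$. We shrink as in Section~\ref{abelian}.

Suppose that the delayed jets are tangent to $t=\mbox{const}$. Lemma~\ref{tangent} gives $2N-1\leq N+\lfloor N/2\rfloor$, so $N=2$, and we may assume that $t_-\neq t$. At a point of $\E$, let $P$ be the polynomial of degree at most $2$ that has the current $1$-jet and satisfies $P(t_-)=u_-$. The symmetry $(u-P(t))\partial_u$ fixes both $1$-jets, and hence the current $2$-jet. Thus $u_2=P''(t)$, which is~(\ref{Piprime}).

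Now suppose that the delayed jets are transversal. If $t_-=t$ on an open subset of $\Dl$, then~(\ref{detV}) holds with $\sigma=\rho$. This gives $\dim V\leq N$, which is false. So we may assume that $t_-\neq t$.

The $(N-1)$-jets at $t$ and $t_-$ of the polynomials in $V$ form a hyperplane in $\R^{2N}$. Suppose that the vector $(u_0,\dots,u_{N-1},v_0,\dots,v_{N-1})$ of a point of $\Dl$ lay outside this hyperplane. Then the prolongations of $V$, $u\partial_u$, $\partial_t$ and $t\partial_t$ would span a space of dimension $2N+2$ at that point. This is impossible, since they are tangent to $\Dl$.

Hence both jets belong to one polynomial $P$ of degree at most $2N-2$. The symmetry $(u-P(t))\partial_u$ fixes them, so $u_N=P^{(N)}(t)$. Thus $\E$ is contained in $\Pi_N$, up to the reflection $t\mapsto-t$. The two manifolds have the same dimension $2N+1$.
\end{proof}

\section{DODSs with a symmetry algebra of prescribed dimension}\label{realization}

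Take $U=\R^2$, $m=N-1$ and $r=2m$, and write $\mathfrak g_r$ in the variables $x,y$. For $x_-<x$, let $P(\tau)=\sum_{j=0}^rc_j\tau^j$ be the Hermite polynomial with derivatives $y_0,\dots,y_m$ at $x$ and $v_0,\dots,v_{m-1}$ at $x_-$. Put
$$
R=v_m-P^{(m)}(x_-).
$$
This is a linear form in the $y_j$ and $v_j$, with coefficients depending on $x-x_-$. The part of $P$ proportional to $y_m$ is $y_m(\tau-x)^m(\tau-x_-)^m/\big(m!\,(x-x_-)^m\big)$. Hence
\begin{equation}\label{Rtop}
R=v_m+(-1)^Ny_m+(\mbox{terms of lower order}).
\end{equation}
For an analytic function $\psi$ on $\{x_-<x\}$, consider the system
\begin{equation}\label{family}
y^{(N)}=P^{(N)}(x),\qquad R=\psi(x,x_-).
\end{equation}
For $\psi=0$ this is $\Pi_N$. For $N=2$ and constant $\psi$ it is the family $\mbox{\bf A}_{6,2}$ of~\cite{DKMW}.

We first check that~(\ref{family}) is a DODS near a generic point. The hypersurface $R=\psi$ is a connected analytic manifold with coordinates $x,x_-,c_0,\dots,c_r$. Note that $N\leq r$. Adding $\varepsilon(\tau-x)^N$ to $P$ changes $y_N$ without changing the lower current derivatives, which gives (C1). The points $p$ and $p_-$ vary independently, which gives (C2). It also shows that the system is nowhere equivalent to a cascade or to a linear DODS.

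To solve the delay relation for $x_-$, observe that $R$ vanishes on the jets of the polynomial $(\tau-\tau_0)^N$ for all $x$ and $x_-$. Differentiating this identity at $x_-=\tau_0$ gives $R_{x_-}=-N!$ on these jets. Adding a multiple of them to a point of $R=\psi$ preserves the relation and changes $R_{x_-}$. So $R_{x_-}-\psi_{x_-}$ is generically nonzero. We restrict~(\ref{family}) to a small neighbourhood of a generic point.

For an analytic function $\rho$ on $\R$, let $R[\rho]$ be the value of $R$ on the jets of $\rho$. By the Hermite remainder formula, $R[\rho]$ is $m!\,(x_--x)^N$ times the divided difference of $\rho$ with $N$-fold nodes $x$ and $x_-$. This divided difference is analytic on $\R^2$ and equals $\rho^{(r+1)}(x)/(r+1)!$ on the diagonal. Thus $R[\rho]$ is divisible by $(x-x_-)^2$, and it vanishes identically only if $\rho$ is a polynomial of degree at most $r$.

\begin{lemma}\label{symR}
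The analytic symmetries of the relation $R=\psi$ are the fields
\begin{equation}\label{XR}
X=\xi(x)\partial_x+\big((m\dot\xi+c)y+\rho(x)\big)\partial_y ,
\end{equation}
where $\xi$ is a polynomial of degree at most $2$, $c$ is a constant, and
\begin{equation}\label{condR}
\xi(x)\psi_x+\xi(x_-)\psi_{x_-}-c\psi=R[\rho].
\end{equation}
\end{lemma}

\begin{proof}
By~(\ref{Rtop}), the vector $\partial_{y_m}-(-1)^N\partial_{v_m}$ is tangent to the relation. Differentiating the determining equation along it, we find that
$$
\partial\zeta^m/\partial y_m=\eta_y-m\xi_x-(m+1)\xi_y\,y_1
$$
has the same value at the current and the delayed jets.

For $N\geq3$ the slopes $y_1$ and $v_1$ are independent, so $\xi_y=0$. For $N=2$ only their sum is prescribed, so $\xi_y(p)=-\xi_y(p_-)$. As $p$ and $p_-$ are independent and $\xi$ is analytic, again $\xi_y=0$. It follows in the same way that $\eta_y-m\dot\xi$ is a constant. This proves the form~(\ref{XR}).

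The fields $x^j\partial_y$, $j\leq r$, preserve the relation, and so do their commutators with $X$. Hence $j\xi x^{j-1}-(m\dot\xi+c)x^j$ is a polynomial of degree at most $r$. Taking $j=0$ shows that $\xi$ is a polynomial, and taking $j=2m$ shows that $\deg\xi\leq2$.

For such $\xi$, the flow of $\xi\partial_x+m\dot\xi y\partial_y$ is $\bar x=\phi(x)$, $\bar y=\dot\phi(x)^my$ with $\phi$ fractional linear. It preserves polynomials of degree at most $2m$, and so takes $P$ to the Hermite polynomial of the transformed jets. The difference $y-P$ vanishes to order at least $m$ at $x_-$, so its $m$-th derivative there is unchanged. Thus this flow preserves $R$. In general we get $\pr X(R)=cR+R[\rho]$, which gives~(\ref{condR}).
\end{proof}

\begin{theorem}\label{thm_real}
For each $n$ with $0\leq n\leq2N+3$ there is a DODS of order $N$, nowhere equivalent to a cascade, with $\dim L=n$.
\end{theorem}

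\begin{proof}
For each function $\psi$ in the table below, identity~(\ref{condR}) extends analytically to $\R^2$. Its left side must be divisible by $(x-x_-)^2$, which forces the conditions in the second column. Under these conditions the left side is zero, so $\rho$ is an arbitrary polynomial of degree at most $r$.
$$
\begin{array}{|c|c|c|}
\hline
\psi & \mbox{Conditions on } \xi \mbox{ and } c & \dim L\\
\hline
0 & \mbox{none} & 2N+3\\
1 & c=0 & 2N+2\\
x-x_- & \dot\xi=c & 2N+1\\
e^{x} & \xi=c & 2N\\
e^{x^2} & \xi=0,\ c=0 & 2N-1\\
\hline
\end{array}
$$
All these fields lie in $\mathfrak g_r$, whose flows take $P$ to the Hermite polynomial of the transformed jets. They therefore preserve the equation $y^{(N)}=P^{(N)}(x)$ as well. This gives the dimensions in the third column.

For $n\leq2N-2$ we use the system
$$
y^{(N)}=P^{(N)}(x)+\sum_{j=n}^{r}c_j^2,\qquad R=e^{x^2}.
$$
Condition (C1) holds at $P=0$, and hence generically. By the last row of the table, every symmetry has the form $\sum_{j\leq r}\rho_jx^j\partial_y$. Such a field translates each $c_j$ by $\rho_j$. It preserves the differential equation exactly when $\rho_j=0$ for all $j\geq n$. Thus $\dim L=n$.
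\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
If $\dim L=\infty$, part~1 follows from Theorems~\ref{thm_abelian}, \ref{thm_infinite} and~\ref{structure}. For finite dimensions, part~1 and the first assertion of part~2 follow from Theorems~\ref{thm_abelian} and~\ref{thm_finite}.

The first row of the table gives the dimension for $\Pi_N$. The algebra $\mathfrak g_2$ preserves graphs of polynomials of degree at most $2$ and the lines $t=\mbox{const}$, so it preserves $\Pi'$. In $\Pi'$ the points $p$ and $p_-$ are independent, so it is not a cascade. By part~1 it has no further symmetries.

Part~3 is Theorem~\ref{thm_real}. Part~4 is Theorem~\ref{nonlin} together with Example~\ref{ex_counter}.
\hfill$\Box$

\begin{remark}\rm
Although $\Pi_N$ satisfies all the conditions imposed on a DODS in~\cite{DKMW,DKM}, it is degenerate as an evolution equation. Along a smooth solution with smooth $x_-(x)$, the $x$-derivative of the polynomial $P$ has an $N$-fold zero at $x$ and an $(N-1)$-fold zero at $x_-$. So it vanishes, and the solution is a polynomial. The system~(\ref{counter}), by contrast, can be solved by the method of steps from arbitrary smooth initial data.
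\end{remark}

\section{Smooth symmetries and several delay points}\label{limits}

Analyticity ties the values of a symmetry near $p$ to its values near $p_-$. Without such a link the theorem fails.

\begin{example}
Consider $\ddot y=y\,y_-$, $x_-=x-1$, for $0<x<1/2$. For an arbitrary function $\xi(x)$ it admits the smooth field given, in the notation~(\ref{fibred}), by
$$
\eta=\tfrac12\dot\xi\,y,\qquad\theta=\tfrac12\dddot\xi-2\dot\xi\,v .
$$
Yet this system is not equivalent to a cascade. As in Theorem~\ref{nonlin}, an equivalence would preserve the fibres $x=\mbox{const}$, so it could not introduce $\dot y_-$. A second-order cascade without $\dot y_-$ is linear. The transformation would then be affine in $y$, since otherwise a term $\dot y^2$ would appear. But then the derivative of the new right-hand side with respect to $\bar v$ would depend on $y$.
\end{example}

With two delay points there is no gap between bounded and infinite dimension.

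\begin{proposition}
For every odd $\ell\geq3$ there are trigonometric polynomials $a$ and $b$ of period $\ell$ such that the equation
$$
\ddot y=a(x)\dot y+b(x)\dot y(x-1)+\big(y-y(x-\ell)\big)^2,\qquad x\in\R ,
$$
with its two constant delays, has a symmetry algebra of dimension between $\ell$ and $\ell+2$. This holds both for analytic and for smooth vector fields on $\R^2$.
\end{proposition}

\begin{proof}
Let $b\not\equiv0$. The delay relations force $\xi=\xi(x)$ to have period $1$. We split the determining equation. The terms in $\dot y^2$ give $\eta=\alpha(x)y+\rho(x)$. The terms quadratic in $y$ and $y(x-\ell)$ give $\alpha=-2\dot\xi$. The terms in $\dot y(x-1)$ give $\xi b=\mbox{const}$. So the symmetries with $\xi=0$ have codimension at most one.

These symmetries are the fields $\rho\,\partial_y$ for which $\rho$ has period $\ell$ and $\chi=\dot\rho$ solves
\begin{equation}\label{chi}
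\dot\chi=a(x)\chi+b(x)\chi(x-1).
\end{equation}
It is therefore enough to arrange that~(\ref{chi}) has exactly $\ell$ independent solutions of period $\ell$.

For such a solution, the functions $\chi_i(x)=\chi(x+i)$, $i\in\mathbb Z/\ell$, satisfy the analytic system $\dot\chi_i=a(x+i)\chi_i+b(x+i)\chi_{i-1}$. In particular $\chi$ is analytic. Periodic solutions of~(\ref{chi}) correspond to solutions of this system on $[0,1]$ with $\chi_i(1)=\chi_{i+1}(0)$. So we need its fundamental matrix $\Phi(a,b)$ at $x=1$ to be the cyclic shift $S$. Note that $\det S=1$, and that $\Phi=S$ implies $b\not\equiv0$.

The matrix units $E_{ii}$ and $E_{i,i-1}$ generate $\mathfrak{gl}(\ell,\R)$. By the Chow--Rashevskii theorem (see~\cite{Jurdjevic}), $S$ is the value at a regular point of a map $(s_1,\dots,s_M)\mapsto e^{s_1Y_1}\cdots e^{s_MY_M}$, with the $Y_j$ among these units. This gives a family of step functions $(a,b)$, affinely parametrized by a closed ball in $\R^{\ell^2}$, that $\Phi$ maps diffeomorphically onto a neighbourhood of $S$.

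The map $\Phi$ is continuous in the $L^1$ norm. Replacing the step functions by Fej\'er means of high order therefore changes it by a uniformly small amount on the ball. By Brouwer's degree, the value $S$ is still attained.
\end{proof}

\section{Conclusion}\label{conclusion}

For DODSs of order $N\geq2$ with one delay point, the situation is as follows.

\begin{enumerate}
\item The possible dimensions of the symmetry algebra of a DODS that is not locally a cascade are exactly $0,1,\dots,2N+3$. The bound $2N+2$ reported in~\cite{DKM} becomes correct once cascades, $\Pi_N$ and $\Pi'$ are excluded.

\item The existence of $2N$ commuting symmetries, or of infinitely many symmetries, implies cascade form and not linearity. The cascade is linear if $2N$ commuting symmetries have pointwise independent prolongations on the delay relation.

\item Every infinite-dimensional symmetry algebra has an Abelian ideal of codimension at most $2$ with Abelian quotient. This is the structure described in~\cite{DKMW} for linear second-order systems.
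\end{enumerate}

We have not treated first-order systems, for which we refer to~\cite{DKMWa,DKMWb}. Nor have we classified the systems with $\dim L\leq2N+2$. Finally, every cascade has infinitely many smooth symmetries near $p$ and $p_-$, but we have not determined how many of them extend to analytic fields on a given domain $U$.

\begin{thebibliography}{9}

\bibitem{DKMWa}
V.~A. Dorodnitsyn, R.~Kozlov, S.~V. Meleshko and P.~Winternitz,
Lie group classification of first-order delay ordinary differential equations,
{\it J. Phys. A: Math. Theor.} {\bf 51} (2018) 205202; arXiv:1712.02581.

\bibitem{DKMWb}
V.~A. Dorodnitsyn, R.~Kozlov, S.~V. Meleshko and P.~Winternitz,
Linear or linearizable first-order delay ordinary differential equations and their Lie point symmetries,
{\it J. Phys. A: Math. Theor.} {\bf 51} (2018) 205203; arXiv:1712.07837.

\bibitem{DKMW}
V.~A. Dorodnitsyn, R.~Kozlov, S.~V. Meleshko and P.~Winternitz,
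Second-order delay ordinary differential equations, their symmetries and application to a traffic problem,
{\it J. Phys. A: Math. Theor.} {\bf 54} (2021) 105204; arXiv:1901.06251.

\bibitem{DKM}
V.~Dorodnitsyn, R.~Kozlov and S.~Meleshko,
Symmetry approach to integration of ordinary differential equations with retarded argument,
{\it Open Commun. Nonlinear Math. Phys.}, Special Issue: Bluman (2025) 16--46; arXiv:2510.25391.

\bibitem{GKO}
A.~Gonz\'alez-L\'opez, N.~Kamran and P.~J. Olver,
Lie algebras of vector fields in the real plane,
{\it Proc. London Math. Soc.} (3) {\bf 64} (1992) 339--368.

\bibitem{GS}
V.~W. Guillemin and S.~Sternberg,
An algebraic model of transitive differential geometry,
{\it Bull. Amer. Math. Soc.} {\bf 70} (1964) 16--47.

\bibitem{Jurdjevic}
V.~Jurdjevic, {\it Geometric Control Theory}, Cambridge University Press, 1997.

\bibitem{Olver}
P.~J. Olver, {\it Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

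\end{thebibliography}

\end{document}
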